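\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}
\title[Affine maps and symmetric sets]{Affine maps and symmetric sets of cocompact $CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We describe the geometry at infinity of those cocompact $CAT(0)$ spaces which have affine maps that are far from dilations. Geodesics are not assumed to be extendible, so the results apply to every space on which a $CAT(0)$ group acts geometrically.

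\begin{defn}
A Lipschitz map $F:X\to Y$ from a geodesic space to a metric space is affine if the image of every geodesic is a geodesic of constant speed, possibly zero. It is a rough dilation if $|d(F(x),F(y))-\lambda d(x,y)|$ is bounded for some $\lambda\geq0$. A subset $A$ of the ideal boundary $\partial X$ of a $CAT(0)$ space is symmetric if every line with one endpoint in $A$ has both endpoints in $A$. It is non-trivial if $\emptyset\neq A\neq\partial X$.
\end{defn}

There are two sources of affine maps other than dilations: projections of products, and Finsler metrics on symmetric spaces and Euclidean buildings of higher rank. The rays on which an affine map has a given speed define a closed symmetric set, and this links the two notions above.

Affine maps to $\R$ were analysed by Alexander and Bishop \cite{AB} when geodesics are extendible, and by Lytchak and Schroeder \cite{LS} in general. For other targets the known results assume extendibility. Lytchak \cite{Ly2} treated Riemannian manifolds, and Bennett, Mooney and Spatzier \cite{BMS} treated maps to $CAT(0)$ spaces. Lenze \cite{Len} showed that the two sources above are the only ones for proper, geodesically complete $CAT(0)$ spaces with a geometric action. His proof rests on Stadler's theorem \cite{St2} that a proper, cocompact, geodesically complete $CAT(0)$ space with a non-trivial closed symmetric set is a product, a symmetric space or a building. This is the singular form of a theorem of Eberlein \cite{Eb}, which relies on Berger's holonomy theorem.

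Geodesic completeness is not part of the definition of a $CAT(0)$ group, and it cannot be achieved by passing to a minimal invariant convex subset, compare \cite{MP}. Our main result characterizes joins and buildings at infinity without it.

\begin{thm}\label{main}
Let $X$ be an unbounded proper $CAT(0)$ space with cocompact isometry group. The following are equivalent.
\begin{enumerate}
\item $\partial X$ contains a non-trivial closed symmetric subset.
\item The Tits boundary $\partial_TX$ is a non-trivial spherical join or a spherical building of positive dimension.
\end{enumerate}
If these conditions hold and $\Isom(X)$ preserves no proper non-empty closed convex subset, then either $X$ is a non-trivial product or $\partial_TX$ is an irreducible spherical building.
\end{thm}

For affine maps this gives

\begin{thm}\label{affine}
Let $X$ be as in Theorem \ref{main}. If $\partial_TX$ is neither a non-trivial join nor a building of positive dimension, then every affine map from $X$ to any metric space is a rough dilation.
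\end{thm}

Let $\Gamma\subset\Isom(X)$. Two points $\xi,\eta\in\partial X$ are \emph{dual} if $g_io\to\xi$ and $g_i^{-1}o\to\eta$ for some sequence $g_i\in\Gamma$ and some $o\in X$. The \emph{duality condition} says that the endpoints of every line are dual. A \emph{minimal set} is a smallest non-empty closed $\Gamma$-invariant subset of $\partial X$.

\begin{cor}\label{dual}
Let $\Gamma$ act cocompactly by isometries on a proper $CAT(0)$ space $X$ which contains a flat plane. Assume that $\Gamma$ satisfies the duality condition or, more generally, that some two antipodal points of $\partial X$ lie in minimal sets. Then $\Gamma$ acts minimally on $\partial X$, or $\partial_TX$ is a non-trivial join or a building.
\end{cor}

\begin{rem}
The model for Theorem \ref{main} is Lytchak's theorem \cite{Ly1} on geodesically complete $CAT(1)$ spaces. It cannot be applied directly, since Tits boundaries need not be geodesically complete even for universal covers of closed manifolds \cite{HS}. Ricks \cite{Ri2} weakened the completeness assumption on the Tits boundary. The case of a convex symmetric set is the splitting lemma of \cite{BMS}. If $X$ is geodesically complete, then Theorem \ref{main} together with \cite{Lee} gives a new proof of Stadler's theorem.
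\end{rem}

Cocompactness cannot be omitted, and in Theorem \ref{affine} one cannot expect exact dilations.

\begin{ex}
A Euclidean sector of angle $1$ contains no line, so all subsets of its boundary are symmetric, and every linear map restricts to an affine map on it. Its Tits boundary is an arc of length $1$, which is neither a join nor a building.
\end{ex}

\begin{ex}
The projection $\mathbb H^2\times[0,1]\to\mathbb H^2$ is affine. It is a rough dilation but not a dilation.
\end{ex}

The proof goes as follows. In Section 3 we show that the smallest closed symmetric sets decompose $\partial X$ into equidistant classes, and that these cut the boundary sphere $S$ of a maximal flat in submanifolds. This decomposition comes from \cite{Ly1} and \cite{St1}. We obtain its properties from the convexity of Busemann functions instead of from extensions of geodesics. In Section 4 we attach to each $\zeta\in\partial X$ the convex hull $K_\zeta$ of its antipodes in $S$. The edges of these convex bodies give reflections of $S$ which preserve all classes. The idea of looking for such reflections is Stadler's \cite{St2}, while the analysis through the bodies $K_\zeta$ is new. We prove that the reflections generate a product of a finite group and full orthogonal groups. In Section 5 we see that a fixed vector or an orthogonal factor produces a join. If there is neither, then $\partial_TX$ is geodesically complete and \cite{Ly1} applies.

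\begin{rem}
If $\partial_TX$ is an irreducible building and $X$ is geodesically complete, then $X$ is a symmetric space or a Euclidean building by \cite{Lee}. Without geodesic completeness we identify only the boundary in this case, not $X$ itself. Corollary \ref{dual} does not settle the Rank Rigidity Conjecture: we neither verify the duality condition nor analyse minimal actions.
\end{rem}

\section{Preliminaries}

Throughout, $X$ is an unbounded proper $CAT(0)$ space with cocompact isometry group and base point $o$. Our general reference is \cite{BH}. Limits and closed subsets in $\partial X$ refer to the cone topology, in which $\partial X$ is compact. The Tits angle $\angle\leq\pi$ is lower semi-continuous, and $\partial_TX=(\partial X,\angle)$ is a $CAT(1)$ space. Points at distance $\pi$ are \emph{antipodes}. The endpoints of a local geodesic of length $\pi$ in $\partial_TX$ are antipodes. A subset of $\partial_TX$ is \emph{convex} if it contains the geodesic between any two of its points which are not antipodes.

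The Busemann function $b_a$ of $a\in\partial X$, normalized at $o$, depends continuously on $a$. Along a ray to $\xi$ it is convex, and its slope tends to $-\cos\angle(a,\xi)$. So for a line $c$ from $\eta$ to $\xi$ and $s<t$ we have
\begin{equation}\label{slope}
\cos\angle(a,\eta)\leq\frac{b_a(c(t))-b_a(c(s))}{t-s}\leq-\cos\angle(a,\xi).
\end{equation}
The sum $b_\eta+b_\xi$ attains its minimum on $c$. If $b_a\circ c$ is affine, then the ray from $c(0)$ to $a$ lies in the parallel set of $c$, by \cite[II.9.3]{BH}.

We use the following known results.

\smallskip
(P1) There is a constant $C$ such that for all $x,y\in X$ some ray starting at $x$ passes within distance $C$ of $y$ \cite{GO}. Letting $x$ tend to $\xi\in\partial X$, we find a line with endpoint $\xi$ which passes within distance $C$ of $y$.

\smallskip
(P2) The maximal dimension $n$ of a flat in $X$ is finite, and $\partial_TX$ has dimension $n-1$ \cite[Theorem C]{Kl}. We call a round $(n-1)$-sphere $S\subset\partial_TX$ a \emph{maximal sphere}. For all $\zeta\in\partial X$ and $v\in S$ there is an antipode $w\in S$ of $\zeta$ with $\angle(\zeta,v)+\angle(v,w)=\pi$. This is \cite[Lemma 2.1]{BL}, applied to the space of directions at $v$.

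\smallskip
(P3) Two geodesics of length $\pi$ with common endpoints in a $CAT(1)$ space span a spherical lune, or form a round circle if their angle is $\pi$ \cite[Lemma 2.5]{BB}. If $A,B$ are closed convex subsets and every point of $A$ has distance $\frac\pi2$ from every point of $B$, then the geodesics from $A$ to $B$ fill out a copy of the join $A*B$ \cite[Lemma 4.1]{Ly1}.

\smallskip
(P4) A finite-dimensional geodesically complete $CAT(1)$ space is a join or a building if it has a non-trivial closed subset containing all antipodes of its points \cite[Main Theorem]{Ly1}.

\smallskip
(P5) Let a round sphere be decomposed into closed, pairwise equidistant sets. These sets have positive reach \cite[Theorem 1.1]{KL}. Hence each of them has a point at which its normal cone is a linear space \cite[4.15]{Fe}. A unit vector is normal exactly if a short geodesic in its direction realizes the distance to the set. Such vectors are called \emph{horizontal}. Suppose that the negative of every horizontal vector is horizontal. Then all the sets are compact $C^{1,1}$ submanifolds, and a great circle which is horizontal at one point is horizontal everywhere \cite[Proposition 12.5]{KL}, see also \cite[Section 2.2]{St1}.

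\section{Symmetric sets at infinity}

For a non-empty set $A\subset\partial X$ put
$$f_A(\xi)=\inf_{a\in A}\angle(\xi,a),\qquad R_A(\xi)=\sup_{a\in A}\angle(\xi,a).$$
We call $A$ \emph{balanced} if $R_A\leq\pi-f_A$ on $\partial X$.

\begin{lem}\label{balanced}
Let $A$ be balanced. Then $R_A=\pi-f_A$, and $f_A$ takes equal values at antipodes. For every line $c$ with endpoint $\xi=c(\infty)$ and all $s<t$,
\begin{equation}\label{fA}
\inf_{a\in A}\frac{b_a(c(t))-b_a(c(s))}{t-s}=-\cos f_A(\xi).
\end{equation}
The functions $f_A$, with $A$ balanced, are equicontinuous on $\partial X$.
\end{lem}

\begin{proof}
For antipodes $\xi,\eta$ the triangle inequality gives $f_A(\xi)\geq\pi-R_A(\eta)\geq f_A(\eta)$. By symmetry both inequalities are equalities. Every point has an antipode, so $R_A=\pi-f_A$. Taking infima in \eqref{slope} we obtain \eqref{fA}.

Let $\xi_i\to\xi$. By (P1) choose lines $c_i$ ending at $\xi_i$ with $d(o,c_i(0))\leq C$. Every subsequence has a subsequence converging to a line $c$ which ends at $\xi$. By \eqref{fA},
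$$|\cos f_A(\xi_i)-\cos f_A(\xi)|\leq d(c_i(0),c(0))+d(c_i(1),c(1)),$$
and the right side does not depend on $A$.
\end{proof}

The next result replaces geodesic completeness.

\begin{prop}\label{key}
Every non-empty closed symmetric set $A$ is balanced. Moreover, let $c$ be a line from $\eta$ to $\xi$, and let $a\in A$ satisfy $\angle(a,\eta)=f_A(\eta)$. Then $a$ has an antipode $a'\in A$ with $\angle(a',\xi)=f_A(\xi)$.
\end{prop}

\begin{proof}
Let $a\in A$ and $\xi\in\partial X$ be arbitrary, let $c$ be a ray to $\xi$, and put $\theta=\angle(a,\xi)$. For $T>0$ choose a line with endpoints $a$ and $a_T$ which passes within distance $C$ of $c(2T)$. Then $a_T\in A$, and $\beta_T=b_a+b_{a_T}$ satisfies
\begin{equation}\label{min}
\beta_T(c(2T))\leq\min\beta_T+2C.
\end{equation}
In particular $\beta_T(c(2T))-\beta_T(c(T))\leq2C$. As $T\to\infty$, the mean slope of $b_a\circ c$ on $[T,2T]$ tends to $-\cos\theta$. So the mean slope of $b_{a_T}\circ c$ there is at most $\cos\theta+o(1)$. By convexity the same bound holds for all its slopes on $[0,T]$. For an accumulation point $a'\in A$ of the $a_T$, all slopes of $b_{a'}\circ c$ are therefore at most $\cos\theta$. This means $\angle(a',\xi)\leq\pi-\theta$. Hence $A$ is balanced.

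In the situation of the second statement put $\varepsilon=f_A(\eta)=f_A(\xi)$ and apply the construction to $c|_{[0,\infty)}$. We have $\theta\geq\pi-\varepsilon$, so $\angle(a',\xi)=\varepsilon$. The slopes of $b_a\circ c$ are at least $\cos\varepsilon$ by \eqref{slope}, and those of $b_{a_T}\circ c$ are at least $-\cos\varepsilon$ by \eqref{fA}. Thus $\beta_T\circ c$ is non-decreasing, and \eqref{min} gives $\beta_T\geq\beta_T(c(0))-2C$ on $X$. Hence $b_a+b_{a'}$ is bounded below. Its slope along a ray to $a$ tends to $-1-\cos\angle(a,a')$, so $\angle(a,a')=\pi$.
\end{proof}

Define
$$D(\xi,\eta)=\sup_A|f_A(\xi)-f_A(\eta)|,$$
where $A$ runs through all non-empty closed symmetric sets. This is an $\Isom(X)$-invariant pseudo metric with $D\leq\angle$ and $D\leq\frac\pi2$. By Lemma \ref{balanced} it is continuous and vanishes on pairs of antipodes. The \emph{class} $[\xi]=\{\eta:D(\xi,\eta)=0\}$ is therefore closed and symmetric, and
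$$f_{[\xi]}(\eta)=D(\xi,\eta).$$
Every closed symmetric set is a union of classes. We say that two points $x,y\in\partial X$ are \emph{near} if $\angle(x,y)=D(x,y)$.

\begin{lem}\label{type}
Let $x\neq y$ be near.
\begin{enumerate}
\item For every antipode $\hat x$ of $x$ there is a geodesic $\gamma:[0,\pi]\to\partial_TX$ from $x$ through $y$ to $\hat x$. The classes $[\gamma(t)]$ do not depend on $\hat x$.
\item Let $S$ be a maximal sphere and $x'\in[x]\cap S$. Then there is a great circle $\sigma$ in $S$ with $\sigma(0)=x'$ and $[\sigma(t)]=[\gamma(t)]$ for all $t\in[0,\pi]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\varepsilon=\angle(x,y)$. We have $\angle(y,\hat x)\leq R_{[y]}(\hat x)=\pi-\varepsilon$, so $\gamma$ exists. In the same way there is a geodesic from $y$ through $x$ to an antipode $\hat y$ of $y$. The two geodesics overlap in $xy$, so their union is a local geodesic. For $t\geq\varepsilon$ the point $\gamma(t)$ is thus antipodal to the point of $x\hat y$ at distance $\pi-t$ from $x$. This proves (1). We call $t\mapsto[\gamma(t)]$ the \emph{type} of the pair $(x,y)$.

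Let $A'$ be the set of $x'\in[x]$ for which there is $y'\in[y]$ with $\angle(x',y')=\varepsilon$ such that $(x',y')$ has the same type as $(x,y)$. We claim that $A'=[x]$. It suffices to show that $A'$ is closed and symmetric.

Let $x_i\in A'$ converge to $x'$, with partners $y_i$. Choose $\hat x_i$ joined to $x_i$ by a line passing within distance $C$ of $o$, and let $\gamma_i$ be the geodesic from $x_i$ through $y_i$ to $\hat x_i$. Let $\gamma'$ be the pointwise limit of the $\gamma_i$ along a non-principal ultrafilter. It is $1$-Lipschitz and its endpoints are joined by a line, so it is a geodesic. Since $D$ is continuous, $[\gamma'(t)]=[\gamma(t)]$. Hence $x'\in A'$.

Next let $x'\in A'$ have the partner $y'$, and let $x''$ be joined to $x'$ by a line. Let $\gamma'$ be the geodesic from $x'$ through $y'$ to $x''$. Proposition \ref{key}, applied to $[y]$, gives an antipode $y''$ of $y'$ with $\angle(x'',y'')=\varepsilon$. Then $x''$ and $y''$ are near, and $x''$ lies on a geodesic from $y'$ to $y''$. Let $\gamma''$ be a geodesic from $x''$ through $y''$ to an antipode of $x''$. The concatenation of $\gamma'$ and $\gamma''$ is a local geodesic, so $\gamma''(t)$ is antipodal to $\gamma'(t)$. Hence $x''\in A'$, and the claim is proved.

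Finally let $x'\in[x]\cap S$, with $y'$ and $\gamma'$ as before. By (P2) the geodesic from $y'$ to $x'$ continues along a great circle $t\mapsto\sigma(-t)$ of $S$. For $t\in[0,\pi]$ the point $\sigma(-t)$ is antipodal both to $\gamma'(\pi-t)$ and to $\sigma(\pi-t)$. This gives (2).
\end{proof}

\begin{prop}\label{transnormal}
Let $S$ be a maximal sphere. Then $D(v,\xi)$ is the distance from $v$ to $[\xi]\cap S$, for all $v\in S$ and $\xi\in\partial X$. The classes meet $S$ in non-empty compact $C^{1,1}$ submanifolds. A great circle which is horizontal at one point is horizontal everywhere.
\end{prop}

\begin{proof}
Let $a\in[\xi]$ be closest to $v$, and let $w\in S$ be an antipode of $a$ as in (P2). Then $-w\in[\xi]$ and $\angle(v,-w)=\angle(v,a)$. This is the first statement. It shows that the classes decompose $S$ into equidistant sets.

Let $\gamma$ be a great circle with $\gamma'(0)$ horizontal, so that $x=\gamma(0)$ and $y=\gamma(\varepsilon)$ are near for small $\varepsilon>0$. Choose $x'\in[x]\cap S$ with linear normal cone, and let $\sigma$ be as in Lemma \ref{type}. Then $\sigma'(0)$ is horizontal, and hence so is $-\sigma'(0)$. Since
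$$[\sigma(-t)]=[\sigma(\pi-t)]=[\gamma(\pi-t)]=[\gamma(-t)],$$
we get $D(\gamma(-t),x)=t$ for small $t>0$. So $-\gamma'(0)$ is horizontal, and (P5) applies.
\end{proof}

\section{Symmetric sets on maximal flats}

In this section we assume that there are at least two classes. Then $n\geq2$, since otherwise any two distinct points of $\partial X$ would be antipodes. Fix an isometric embedding $\iota:\R^n\to X$, and identify its boundary with the unit sphere $S\subset\R^n$. For a subspace $U\subset\R^n$ we write $S(U)$ for its unit sphere and $P_U$ for the orthogonal projection onto it. The group $O(U)$ acts trivially on $U^\perp$. By a class in $S$ we mean the intersection of a class with $S$.

A unit vector $\alpha$ is a \emph{root} if the reflection $r_\alpha$ in $\alpha^\perp$ preserves every class in $S$. Let $W$ be the group generated by these reflections.

\begin{lem}\label{root}
Let $\alpha$ be a root, let $H\subset\alpha^\perp$ be the normal space of its class at $\alpha$, and put $U_\alpha=H^\perp$. Then $O(U_\alpha)$ preserves every class in $S$. All great circles meeting both $S(U_\alpha)$ and $S(H)$ are horizontal, and $|P_{U_\alpha}|$ is constant on each component of each class.
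\end{lem}

\begin{proof}
Write $U=U_\alpha$. At a point $y\in S\cap\alpha^\perp$ the tangent space of the class is invariant under $r_\alpha$. So $\alpha$ is either tangent or normal to the class at $y$. In the second case the great circle through $y$ and $\alpha$ is horizontal, and therefore $y\in H$.

Let $x\in S\setminus\alpha^\perp$. A horizontal great circle through $x$ crosses $\alpha^\perp$ transversally at some point $y$. There $\alpha$ cannot be tangent to the class, so $y\in H$. Hence the normal space at $x$ lies in $\R x+H$, and the tangent space of the class at $x$ contains $U\cap x^\perp$. The latter is the tangent space of the orbit $O(U)x$. Thus a smooth curve in $O(U)x\setminus\alpha^\perp$ has speed zero with respect to $D$ and stays in one class. The set $O(U)x\setminus\alpha^\perp$ is dense in the orbit and consists of two connected pieces, which are exchanged by $r_\alpha$. So the orbit lies in one class. Every orbit which is not a point contains such an $x$. This proves the first statement.

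The great circles through $\alpha$ and $S(H)$ are horizontal, and so are their images under $O(U)$. They are the gradient lines of $|P_U|^2$ on $S$. Hence the differential of this function vanishes along the classes.
\end{proof}

\begin{cor}\label{group}
There is an orthogonal decomposition
$$\R^n=U_0\oplus U_*\oplus U_1\oplus\dots\oplus U_m$$
with $W=W_*\times O(U_1)\times\dots\times O(U_m)$. Here $W_*$ is a finite reflection group on $U_*$ without non-zero fixed vectors, and $U_1,\dots,U_m$ are the spaces $U_\alpha$ of dimension at least $2$. On each component of a class in $S$, the map $P_{U_*}$ and all functions $|P_{U_i}|$, $0\leq i\leq m$, are constant.
\end{cor}

\begin{proof}
Let $U=U_\alpha$ have dimension at least $2$. By Lemma \ref{root}, $S(U)$ is a component of a class, and all its points are roots. For any root $\beta$ the reflection $r_\beta$ fixes a point of $S(U)$, so it preserves $S(U)$. Thus $\beta\in U$ or $\beta\perp U$. In the first case $U_\beta=U$. In the second case $P_U$ vanishes on the component of $\beta$, so $U_\beta\perp U$.

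Let $U_*$ be the span of the roots $\beta$ with $U_\beta=\R\beta$, and let $W_*$ be the group generated by their reflections. Let $U_0$ be the orthogonal complement of all roots. This gives the decomposition. For a root $\beta\in U_*$ the function $\langle\beta,\cdot\rangle$ is constant on components of classes, by Lemma \ref{root}. Hence so are $P_{U_*}$ and $|P_{U_0}|$. A class has finitely many components, and each contains at most one point of $U_*$. So $W_*$ has finite orbits on $U_*$ and is finite.
\end{proof}

We now produce roots. Let $\mathcal M$ be the set of all isometric embeddings $\jmath:\R^n\to X$ whose boundary maps pull $D$ back to the same pseudo metric on $S$ as that of $\iota$. The set $\mathcal M$ is invariant under isometries of $X$ and translations of $\R^n$. It is closed under locally uniform limits, since $D$ is continuous.

For $\jmath\in\mathcal M$ and $\zeta\in\partial X$ let $K(\jmath,\zeta)\subset\R^n$ be the convex hull of those $w\in S$ for which $\jmath(w\cdot\infty)$ is an antipode of $\zeta$. Let $\mathcal K$ be the family of all these compact convex sets. For $K\in\mathcal K$, the set $\ext K$ of extreme points is $K\cap S$, and it lies in one class. By (P2) and the triangle inequality, the support function of $K=K(\jmath,\zeta)$ is
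\begin{equation}\label{support}
h_K(v)=-\cos\angle(\zeta,\jmath(v\cdot\infty)),\qquad v\in S.
\end{equation}
This is the asymptotic slope of the convex function $b_\zeta\circ\jmath$ in the direction $v$. Hence $K$ is the closure of the set of subgradients of $b_\zeta\circ\jmath$.

\begin{lem}\label{round}
Let $K\in\mathcal K$ be a segment or a round ball of positive dimension, and let $L$ be the linear space parallel to its affine hull. Then all unit vectors of $L$ are roots.
\end{lem}

\begin{proof}
Let $K=K(\jmath,\zeta)$, and let $c\in V=L^\perp$ be the center of $K$. All subgradients of $b_\zeta\circ\jmath$ lie in $c+L$. So $b_\zeta$ is affine on $\jmath(V)$, and $\zeta$ lies in the boundary of the parallel set $V\times Y$ of $\jmath(V)$. This boundary is the join $S(V)*\partial_TY$, and $S(L)\subset\partial_TY$. In the cone over the join we have $\zeta=(-c,\sqrt{1-|c|^2}\,\zeta')$ for some $\zeta'\in\partial Y$. As $\zeta$ is antipodal to all extreme points of $K$, the point $\zeta'$ is antipodal to all points of $S(L)$. Let $v\in V$ and $t\geq0$ with $|v|^2+t^2=1$. Then the points $(v,tu)$, $u\in S(L)$, have the common antipode $(-v,t\zeta')$. So they lie in one class.
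\end{proof}

\begin{lem}\label{interior}
For $K\in\mathcal K$ and $w\in K$ there is some $K'\in\mathcal K$ with $K'\subset K$ which has $w$ in its relative interior.
\end{lem}

\begin{proof}
To a pair $(\jmath,\zeta)$ we attach the convex function $\varphi=b_\zeta\circ\jmath-\langle w,\cdot\rangle$. Given points $p_i\in\R^n$, choose isometries $g_i$ which keep $g_i\jmath(p_i)$ bounded. A subsequence of $(g_i\jmath(p_i+\cdot),g_i\zeta)$ converges to a pair $(\jmath',\zeta')$. Its function is, up to a constant, the limit of $\varphi(p_i+\cdot)-\varphi(p_i)$. In particular $K(\jmath',\zeta')\subset K(\jmath,\zeta)$.

Start with a pair defining $K$, and with points $p_i$ at which $\varphi$ has subgradients tending to $0$. We obtain a pair with $K'=K(\jmath',\zeta')\subset K$ whose function $\varphi'$ has a minimum at $0$. Among all such pairs choose one for which the space $V$ of directions along which $\varphi'$ is constant has maximal dimension.

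We have $w\in K'$. If $w$ is not in the relative interior, there is a vector $v$ such that $\langle k-w,v\rangle\leq0$ for all $k\in K'$, with strict inequality for some $k$. Then $v\notin V$, and $\varphi'$ is non-increasing in the direction $v$. So $\varphi'$ equals its minimum on the ray $\R_+v$. Pass to a limit along $p_i=iv$. The new function has a minimum at $0$ and is constant on $\R v$. By convexity it is constant along all of $V+\R v$, a contradiction.
\end{proof}

\begin{prop}\label{orbit}
Let $K\in\mathcal K$. Then $\ext K$ lies in one orbit of $O(U_0)\times W$, and $P_{U_0}$ is constant on $K$.
\end{prop}

\begin{proof}
We prove the first statement for all faces $F$ of $K$, by induction on their dimension. Let $F$ be an edge. Apply Lemma \ref{interior} to its midpoint. The resulting body lies in $F$ and has its extreme points on $S$, so it equals $F$. By Lemma \ref{round} the endpoints of $F$ are exchanged by a reflection in $W$.

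Let $\dim F\geq2$. By Corollary \ref{group} a class meets only finitely many orbits of $O(U_0)\times W$. These divide $\ext F$ into non-empty compact sets $E_1,\dots,E_l$. By induction, every point of the relative boundary of $F$ lies in the convex hull of exactly one $E_i$. The relative boundary is connected, so $l=1$.

Suppose that the second statement fails, and take a counterexample $K$ of least dimension. Write $P=P_{U_0}$. By the first statement, $|P|$ has a constant value $c$ on $\ext K$. Let $w$ be a relative boundary point of $K$. The body $K'$ from Lemma \ref{interior} lies in a proper face of $K$, so $P$ is constant on it. Its extreme points are extreme points of $K$, hence $|Pw|=c$.

On the other hand $P(K)$ has positive dimension and lies in the ball of radius $c$. So its relative interior points have norm less than $c$, and their preimages in $K$ avoid the relative boundary of $K$. This forces $P$ to be injective on the affine hull of $K$. As $P$ maps the relative boundary into a sphere, this boundary contains no segment. Thus all its points are extreme, and $K$ is a segment or a round ball. By Lemma \ref{round} the directions of $K$ are roots, so they are orthogonal to $U_0$. Then $P$ is constant on $K$, a contradiction.
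\end{proof}

\section{Proof of Theorem \ref{main}}

The following splitting criterion is the analogue of \cite[Proposition 4.2]{Ly1} and of the splitting lemma in \cite{BMS}.

\begin{lem}\label{join}
If $\partial X$ contains a non-trivial closed symmetric set $A$ which is convex, then $\partial_TX$ is a non-trivial join.
\end{lem}

\begin{proof}
Let $B=\{R_A\leq\frac\pi2\}$. This is an intersection of balls of radius $\frac\pi2$, so it is closed and convex. Since $R_A=\pi-f_A$, we have $B=\{f_A=\frac\pi2\}$, and all distances between $A$ and $B$ equal $\frac\pi2$.

For a maximal sphere $S$, the set $A\cap S$ is convex and invariant under $v\mapsto-v$. So it is a great subsphere. By Proposition \ref{transnormal} it is neither empty nor all of $S$, and $f_A|_S$ is the distance from it. In particular $B\neq\emptyset$.

Let $\xi\notin A\cup B$, and let $a\in A$ be closest to $\xi$, at distance $\varepsilon$. Then $a$ and $\xi$ are near. Let $\gamma$ and $\sigma$ be as in Lemma \ref{type}. We have $\sigma(0)\in A$ and $f_A(\sigma(\varepsilon))=\varepsilon$, so $\sigma$ is orthogonal to $A\cap S$. Hence $f_A(\gamma(\frac\pi2))=f_A(\sigma(\frac\pi2))=\frac\pi2$. Thus $\xi$ lies on a geodesic from $A$ to $B$, and $\partial_TX=A*B$ by (P3).
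\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Then there are at least two classes. We use the notation of Section 4, write $K_\zeta=K(\iota,\zeta)$, and distinguish three cases.

\smallskip
\emph{Case 1: $U_0\neq0$.} Let $u\in S(U_0)$. By Proposition \ref{orbit} and \eqref{support}, we have $\angle(\zeta,u)+\angle(\zeta,-u)=\pi$ for every $\zeta\in\partial X$. So $\{u,-u\}$ is symmetric, and Lemma \ref{join} applies.

\smallskip
\emph{Case 2: $U_0=0$ and $m=0$.} By Corollary \ref{group} all classes in $S$ are finite. By Proposition \ref{transnormal}, each $w\in S$ is then near to all points of a neighborhood of $w$ in $S$. Let $\xi\in\partial X$, and let $w\in S$ be an antipode of $\xi$. By Lemma \ref{type}, every direction of $S$ at $w$ is the initial direction of a geodesic from $w$ to $\xi$. By (P3) these geodesics form a maximal sphere through $\xi$. By (P2) every geodesic ending at $\xi$ can be extended. So $\partial_TX$ is geodesically complete. A class contains all antipodes of its points, and (P4) yields (2).

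\smallskip
\emph{Case 3: $U_0=0$ and $m\geq1$.} Put $U=U_1$. Then $U\neq\R^n$, since $O(U)$ preserves the classes. By \eqref{support},
$$A=\{\zeta:K_\zeta\subset U\}=\{\zeta:\angle(\zeta,v)\leq\tfrac\pi2\text{ for all }v\in S(U^\perp)\}.$$
This set is closed and convex, and $A\cap S=S(U)$. By Lemma \ref{join} it remains to show that $A$ is symmetric.

Choose unit vectors $\alpha_i\in U_i$ and a closed Weyl chamber $\mathcal C_*$ of $W_*$. The cone
$$\mathcal C=\R_+\alpha_1\times\mathcal C_2,\qquad\mathcal C_2=\mathcal C_*\times\R_+\alpha_2\times\dots\times\R_+\alpha_m,$$
meets each $W$-orbit exactly once. Moreover $\max_{g\in W}\langle gw,w'\rangle=\langle w,w'\rangle$ for $w,w'\in\mathcal C$. By Proposition \ref{orbit} there is a unique unit vector $\tau(\zeta)\in\mathcal C$ whose orbit contains $\ext K_\zeta$. It lies in the class of $\zeta$. For a unit vector $w\in\mathcal C$ we get from \eqref{support}
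\begin{equation}\label{tau}
\langle w,\tau(\zeta)\rangle=\max_{g\in W}\,\bigl(-\cos\angle(\zeta,gw)\bigr).
\end{equation}

Let $\zeta\in A$, and let $\hat\zeta$ be an antipode of $\zeta$. Fix a unit vector $w_0$ in the relative interior of $\mathcal C_2$. Then $\angle(\zeta,-w_0)=\frac\pi2$. By (P2) there is a geodesic $\gamma_0$ from $\zeta$ through $-w_0$ to an antipode $e\in S$ of $\zeta$. We have $e\in K_\zeta\subset U$. The geodesic $\gamma_0$ is continued by the great circle
$$\sigma(t)=\cos t\cdot e+\sin t\cdot w_0,$$
so $\sigma(t)$ is antipodal to $\gamma_0(t)$ for $t\in[0,\pi]$. By Lemma \ref{root}, $\sigma$ is horizontal. Hence $\zeta$ and $\gamma_0(\varepsilon)$ are near for small $\varepsilon>0$. By Lemma \ref{type} there is a geodesic $\gamma$ from $\zeta$ to $\hat\zeta$ which agrees with $\gamma_0$ on $[0,\varepsilon]$ and satisfies $[\gamma(t)]=[\sigma(t)]$ for all $t$.

Write $\tau(t)=\tau(\gamma(t))$, and let $\tau_2(t)$ be its component in $\mathcal C_2$. For $t\leq\varepsilon$ we have $\sigma(t)\in\ext K_{\gamma(t)}$, so
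\begin{equation}\label{sine}
\tau_2(t)=\sin t\cdot w_0.
\end{equation}
We show that this holds up to $t=\pi$.

By \eqref{tau} the curve $\tau$ is Lipschitz. By $CAT(1)$ comparison, each function $u(t)=-\cos\angle(\gamma(t),v)$ satisfies $u''+u\geq0$ in the sense of distributions, and so does a maximum of such functions. Therefore $\mu=\tau''+\tau$ is a measure on $(0,\pi)$ with values in the dual cone of $\mathcal C$, taken in the span of $\mathcal C$. For fixed $t$ and small $|h|$,
$$\angle(\tau(t),\tau(t+h))\geq D(\sigma(t),\sigma(t+h))=|h|,$$
so $|\tau'|\geq1$ almost everywhere. Differentiating $\langle\tau,\tau'\rangle=0$ gives
$$\langle\tau,\mu\rangle=(1-|\tau'|^2)\,dt\leq0.$$
The left side is the sum of two non-negative measures, one for each factor of $\R_+\alpha_1\times\mathcal C_2$. So both vanish. Consequently $\tau_2''+\tau_2=0$ on every open interval on which $\tau_2$ lies in the relative interior of $\mathcal C_2$. It follows that \eqref{sine} persists on $[0,\pi]$. Thus $\tau_2(\pi)=0$, which means $\hat\zeta\in A$. This finishes the proof of (2).

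\smallskip
Now assume (2). If $\partial_TX$ is a join, let $A$ be one of its factors. For a point $\xi$ at distance $t$ from $A$ we then have $R_A(\xi)\leq\pi-t$. If $\partial_TX$ is a building, let $A$ consist of all points of one fixed type and of the opposite type. Any $\xi\in\partial X$ and $a\in A$ lie in an apartment, which also contains an antipode of $a$, so $f_A(\xi)\leq\pi-\angle(\xi,a)$. In both cases $A$ is non-trivial and balanced, and $A=\{f_A=0\}$. By Lemma \ref{balanced} it is closed and symmetric.

The last statement of the theorem follows from \cite[Section 3.C]{CM}: a proper $CAT(0)$ space with finite-dimensional Tits boundary, on which the isometry group acts minimally, splits as a product if its Tits boundary is a join.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Let $F:X\to Y$ be affine and $L$-Lipschitz. Asymptotic rays stay at bounded distance, so $F$ has the same speed $s(\xi)$ on all rays to a point $\xi\in\partial X$. If $c_\xi$ is the ray from $o$ to $\xi$, then $s(\xi)=d(F(o),F(c_\xi(1)))$. Hence $s$ is continuous. It takes equal values at the two ends of a line. So its level sets are closed and symmetric, and by Theorem \ref{main} it is a constant $\lambda$.

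Given $x,y\in X$, choose by (P1) a point $y'$ on a ray from $x$ with $d(y,y')\leq C$. Then $d(F(x),F(y'))=\lambda d(x,y')$, and therefore
\[|d(F(x),F(y))-\lambda d(x,y)|\leq(L+\lambda)C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
The arguments are those of \cite[III.1]{Ba} and \cite{Ri1}, with (P1) in place of geodesic completeness. Duality is a closed symmetric relation, and it is $\Gamma$-invariant in each variable. We need the following case of the $\pi$-convergence of \cite{PS}:
\begin{equation}\label{pi}
\text{if $\xi$ is dual to $\eta$ and $\angle(\zeta,\eta)=\pi$, then $\xi\in\overline{\Gamma\zeta}$.}
\end{equation}
Indeed, let $g_io\to\xi$ and $g_i^{-1}o\to\eta$. By convexity the mean slope of $b_\zeta$ from $o$ to $g_i^{-1}o$ tends to $1$. So the mean slope of $b_{g_i\zeta}$ from $o$ to $g_io$ tends to $-1$. By convexity again, every limit of the functions $b_{g_i\zeta}$ has slope $-1$ on the ray from $o$ to $\xi$. Hence $g_i\zeta\to\xi$.

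Assume the duality condition, and let $\xi_i\in\Gamma\xi$ converge to $\xi'$. Lines ending at $\xi_i$ and passing within distance $C$ of $o$ subconverge to a line from some point $\eta$ to $\xi'$. Then $\eta$ is dual to $\xi$, and \eqref{pi} gives $\xi\in\overline{\Gamma\xi'}$. So every point lies in a minimal set.

In either case we thus have minimal sets $N,N'$ and antipodes $a\in N$, $a'\in N'$. Let $c$ be a line from a point $\zeta$ to a point $b\in N$. Choose $g_i\in\Gamma$ which keep $g_ic(-i)$ bounded, and such that $g_ib$ converges to some $b'\in N$. Then $g_i^{-1}o\to\zeta$ and $g_io\to b'$. So $\zeta$ is dual to $b'$, hence to all points of $N$, and in particular to $a$. By \eqref{pi} we have $\zeta\in N'$. The same holds with $N$ and $N'$ exchanged, so $N\cup N'$ is closed and symmetric.

If $N\cup N'\neq\partial X$, then Theorem \ref{main} applies. Otherwise the boundary circle of a flat plane lies in $N\cup N'$ and meets both sets. It is connected, so $N$ and $N'$ intersect. Hence $N=N'=\partial X$.
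\end{proof}

\end{document}
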